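\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Novikov homology and truncated deformations]
{Novikov homology, Massey products\\ and truncated deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a finite CW-complex $X$, a representation $\rho$ of its fundamental
group and a class $\alpha\in H^1(X,\C)$, T.~Kohno and A.~Pajitnov computed the
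cohomology of $X$ with coefficients in a generic twist $e^{t\alpha}\rho$ by a
spectral sequence whose differentials are Massey products. They proved that it
degenerates for semi-simple $\rho$ on a compact K\"ahler manifold, identified
its limit with the twisted Novikov Betti numbers, and described the jump loci
of these numbers.

We give a short proof of these results. The dimension of each term of the
spectral sequence is a difference of Betti numbers of two local systems of
finite rank, so that convergence becomes a statement about ranks of matrices.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite connected CW-complex $X$ with fundamental group $G$, a
representation $\rho:G\to\GL(l,\C)$, and a class $\alpha\in H^1(X,\C)$.
Consider the curve of representations
$$
\gamma_t(g)=e^{t\langle\alpha,g\rangle}\rho(g),\qquad t\in\C .
$$
Away from a discrete set of parameters the dimension of $H^k(X,\gamma_t)$ is
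constant. We write $H^k(X,\gamma_{gen})$ for this generic cohomology and
$\beta^k(X,\gamma_{gen})$ for its dimension. The main results of the paper
\cite{KP} of T.~Kohno and A.~Pajitnov are the following.

\begin{enumerate}
\item There is a spectral sequence with $E_1^*=H^*(X,\rho)$ and
$E^*_\infty\approx H^*(X,\gamma_{gen})$. Its first differential is the
multiplication $L_\alpha$ by $\alpha$, and the higher ones are the Massey
products $\langle\alpha,\dots,\alpha,x\rangle$ (Theorem \ref{t:main} below).
\item It degenerates at the second term if $X$ is a compact K\"ahler manifold
and $\rho$ is semi-simple, if $X$ is formal and $\rho$ is trivial, or if $X$ is
strongly formal and $l=1$ (Theorems \ref{t:formal} and \ref{t:kaehler}). In
these cases
\begin{equation}\label{f:degen}
H^*(X,\gamma_{gen})\approx\Ker L_\alpha/\im L_\alpha .
\end{equation}
\item For real $\alpha$, the twisted Novikov Betti numbers of $(X,\rho,\alpha)$
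are the numbers $\beta^k(X,\gamma_{gen})$ (Theorem \ref{t:nov}).
\item The classes $\alpha$ for which such a number exceeds its generic value by
at least $q>0$ form a finite union of proper rational subspaces
(Theorem \ref{t:jump}).
\end{enumerate}

The purpose of this paper is to give a simpler proof. Reducing
$e^{t\langle\alpha,g\rangle}\rho(g)$ modulo $t^r$ gives an ordinary complex
representation $\rho_r$ of dimension $lr$. We deduce from one long exact
sequence that
\begin{equation}\label{f:key}
\dim E_r^k=\dim H^k(X,\rho_r)-\dim H^k(X,\rho_{r-1}).
\end{equation}
The right hand side can be computed from the cells of $X$, and for large $r$ it
equals $\beta^k(X,\gamma_{gen})$. Thus only \emph{dimensions} have to be
carried over from differential forms to cellular cochains, and the classical
de Rham theorem suffices for that.

The spectral sequence goes back to S.~P.~Novikov \cite{N}. For closed manifolds
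and real $\alpha$ it is described by M.~Braverman and M.~Farber
\cite[\S2]{BF}, on the basis of Farber's theory of deformations of elliptic
complexes. The proof of (1) in \cite{KP} builds two exact couples, identifies
the derived couples of one with Massey products, and compares the two through a
de Rham theorem with coefficients in $\C[[t]]$. Complexes truncated modulo
$t^r$ were used in the study of Alexander modules by N.~Budur, Y.~Liu and
B.~Wang \cite{BLW}, and in \cite{EGHMW}. The argument closest to ours is that
of Y.~Liu, L.~Maxim and B.~Wang \cite[\S\S2--3]{LMW}, which treats integral
$\alpha$ and trivial $\rho$ over any field. They compare truncated complexes,
pass to the inverse limit, form the spectral sequence of a double complex, and
evaluate it on the elementary summands of a quasi-isomorphic complex. With
\eqref{f:key} one needs no exact couple, no inverse limit and no comparison of
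spectral sequences. The formula itself is in the spirit of the classical
description of the Bockstein spectral sequence by homology modulo $p^r$
\cite[Ch.~10]{Mc}; what we contribute is the proof organized around it.

In \cite{KP} the K\"ahler case of (2) is derived from C.~Simpson's formality
lemma, applied to all tensor powers of $\rho$, and from the characterization of
formal minimal algebras in \cite{DGMS}. The isomorphism \eqref{f:degen} also
follows from the deformation theory of jump loci, see \cite{DP} for formal
spaces and \cite{BW} for K\"ahler manifolds. We use only the K\"ahler
identities of a harmonic metric on the given bundle, and solve the equations
defining the Massey products directly (\S\ref{s:degen}). The idea here is the
$dd^c$ argument of P.~Deligne, Ph.~Griffiths, J.~Morgan and D.~Sullivan
\cite{DGMS}. The strong formality of K\"ahler manifolds, an intermediate result
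of \cite{KP}, is not needed and is not reproved.

Statements (3) and (4) are elementary. Our treatment in \S\ref{s:nov} condenses
that of \cite[\S\S7--9]{KP}; the argument for (4) is essentially the one used
for exponential tangent cones by A.~Dimca, S.~Papadima and A.~Suciu \cite{DPS}.

\section{Massey products and truncated deformations}\label{s:massey}

Let $(N^*,d)$ be a cochain complex of complex vector spaces with cohomology
$H^*$, and let $\xi$ be an operator of degree $1$ on $N^*$ with
$$
\xi^2=0,\qquad d\xi+\xi d=0 .
$$
In the applications $\xi$ is the multiplication by a $1$-cocycle. As in
\cite[\S3]{KP}, an \emph{$r$-chain} of degree $k$ is a sequence
$\omega_1,\dots,\omega_r\in N^k$ with
$$
d\omega_1=0,\qquad d\omega_{i+1}=\xi\omega_i\quad(1\le i<r).
$$
The element $\xi\omega_r$ is then closed. We say that the chain \emph{starts}
at $[\omega_1]\in H^k$ and \emph{ends} at $[\xi\omega_r]\in H^{k+1}$. The
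$r$-chains form a vector space. Let $Z_r\subset H^*$ be the space of their
starts and $B_{r+1}\subset H^*$ the space of their ends, and put $B_1=0$. Then
$$
0=B_1\subset B_2\subset\dots\subset Z_2\subset Z_1=H^* .
$$
Indeed, one can put a zero in front of a chain, one can delete its last term,
and $(\xi\omega_r,0,\dots,0)$ is a chain of any desired length.

\begin{lemm}\label{l:iso}
Sending the start of an $r$-chain to its end defines an isomorphism
$$
Z_r^k/Z_{r+1}^k\approx B_{r+1}^{k+1}/B_r^{k+1}.
$$
\end{lemm}

\begin{proof}
Let $P$ be the space of $r$-chains ending at $0$, and $Q$ the space of
$r$-chains starting at $0$. A chain can be prolonged exactly when it ends at
$0$, so the starts of the chains in $P$ form $Z_{r+1}$.

The ends of the chains in $Q$ form $B_r$. One inclusion is obtained by putting
a zero in front of an $(r-1)$-chain. For the other, let $\omega_1=d\eta$. If
$r=1$, then $\xi\omega_1=-d(\xi\eta)$ is exact. If $r\ge2$, then
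$(\omega_2+\xi\eta,\omega_3,\dots,\omega_r)$ is an $(r-1)$-chain with the same
end.

Hence the space of $r$-chains maps onto both quotients with the same kernel
$P+Q$.
\end{proof}

\begin{defi}
Put $E_r=Z_r/B_r$, and let $d_r$ be the composition
$$
E_r^k\twoheadrightarrow Z_r^k/Z_{r+1}^k\approx B_{r+1}^{k+1}/B_r^{k+1}
\hookrightarrow E_r^{k+1}.
$$
\end{defi}

The kernel of $d_r$ is $Z_{r+1}/B_r$ and its image is $B_{r+1}/B_r$. Therefore
$d_r^2=0$ and the cohomology of $d_r$ is $E_{r+1}$, so that $(E_r,d_r)$ is a
spectral sequence with $E_1=H^*$. By construction $d_r[\omega_1]=[\xi\omega_r]$.
This is precisely the Massey product $\langle\xi,\dots,\xi,[\omega_1]\rangle$
with $r$ entries $\xi$, with the reduced indeterminacy $B_r$ of \cite{KP}. In
particular $d_1$ is induced by $\xi$. The sequence degenerates at the second
term if and only if $Z_r=Z_2$ for all $r\ge2$.

Now let $N_r$ be the complex $N\otimes\C[t]/(t^r)$ with the differential
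$d+t\xi$; thus $N_0=0$ and $N_1=N$. We have exact sequences of complexes
\begin{equation}\label{f:ses}
0\longrightarrow N_{r-1}\overset{t}{\longrightarrow}N_r\longrightarrow N
\longrightarrow0 .
\end{equation}
The element $\sum_{i=1}^r(-t)^{i-1}\omega_i$ is a cocycle of $N_r$ if and only
if $(\omega_1,\dots,\omega_r)$ is an $r$-chain. Hence
\begin{equation}\label{f:Z}
Z_r=\im\big(H^*(N_r)\to H^*\big).
\end{equation}

\begin{prop}\label{p:count}
If all the spaces $H^k$ have finite dimension, then
$$
\dim E_r^k=\dim H^k(N_r)-\dim H^k(N_{r-1}).
$$
\end{prop}

\begin{proof}
By \eqref{f:Z}, the long exact sequence of \eqref{f:ses} breaks into the pieces
$$
0\to H^{k-1}/Z_r^{k-1}\to H^k(N_{r-1})\to H^k(N_r)\to Z_r^k\to0 .
$$
All the terms have finite dimension, by induction on $r$. Lemma \ref{l:iso},
applied to chains of lengths $1,\dots,r-1$, gives
$\dim (H^{k-1}/Z_r^{k-1})=\dim B_r^k$. So the difference in question is
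$\dim Z_r^k-\dim B_r^k$.
\end{proof}

\section{Convergence to the generic cohomology}\label{s:conv}

Let $n_k$ be the number of $k$-cells of $X$, and choose lifts of the cells to
the universal covering $\widetilde X$. For a commutative ring $K$ and a
representation $\theta:G\to\GL(l,K)$, the cochain complex
$\Hom_G(C_*(\widetilde X),K^l)$ is $K^{ln_k}$ in degree $k$. Its coboundary
matrix $\delta^k(\theta)$ is obtained by applying $\theta$ to the entries of a
fixed matrix over $\Z G$. If $K$ is an integral domain, the $k$-th Betti number
over its fraction field is
\begin{equation}\label{f:betti}
\beta^k(X,\theta)=ln_k-\rk\delta^k(\theta)-\rk\delta^{k-1}(\theta),
\end{equation}
where the rank of a matrix is the largest size of a non-zero minor.

Let $\mathcal O\subset\C[[t]]$ be the ring of entire functions. We regard the
curve $\gamma_t$ as one representation $\gamma:G\to\GL(l,\mathcal O)$, and put
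$s_k=\rk\delta^k(\gamma)$. The zeros of a non-zero entire function are
isolated, so outside a discrete set of $t$ we have $\rk\delta^k(\gamma_t)=s_k$
for all $k$. Thus
\begin{equation}\label{f:gen}
\beta^k(X,\gamma_{gen})=\beta^k(X,\gamma)=ln_k-s_k-s_{k-1}.
\end{equation}
Denote by $\rho_r$ the reduction of $\gamma$ modulo $t^r$. It is a
representation of $G$ in the complex vector space $(\C[t]/(t^r))^l$.

Choose a smooth manifold $M$ homotopy equivalent to $X$, for instance a regular
open neighbourhood in some $\R^m$ of a finite polyhedron of the same homotopy
type. For a finite-dimensional complex representation $\theta$ of $G$, let
$A^*(M,\theta)$ be the complex of forms on $M$ with values in the associated
flat bundle. Equivalently, it consists of the vector-valued forms $\omega$ on
$\widetilde M$ with $g^*\omega=\theta(g)\omega$ for all $g\in G$. By the
de Rham theorem, integration identifies its cohomology with $H^*(X,\theta)$,
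naturally in $\theta$.

We apply \S\ref{s:massey} to $N^*=A^*(M,\rho)$ and to the multiplication by a
closed $1$-form $\xi$ representing $\alpha$.

\begin{lemm}\label{l:derham}
$H^*(N_r)\approx H^*(X,\rho_r)$.
\end{lemm}

\begin{proof}
On $\widetilde M$ write $\xi=dF$, so that $g^*F=F+\langle\alpha,g\rangle$.
Modulo $t^r$, the function $e^{tF}$ is an invertible polynomial in $t$.
Multiplication by it turns $\rho$-equivariant forms into $\rho_r$-equivariant
ones, and $d(e^{tF}\omega)=e^{tF}(d+t\xi)\omega$. So it is an isomorphism of
complexes $N_r\to A^*(M,\rho_r)$.
\end{proof}

\begin{theo}\label{t:main}
The spectral sequence $(E_r,d_r)$ starts from $H^*(X,\rho)$, its first
differential is $L_\alpha$, and $d_r$ is the Massey product with $r$ copies of
$\alpha$. Formula \eqref{f:key} holds for every $r\ge1$. For large $r$ we have
$d_r=0$ and
$$
E_r^k\approx H^k(X,\gamma_{gen})\qquad\text{for all }k .
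$$
\end{theo}

\begin{proof}
The first sentence holds by the construction of \S\ref{s:massey}. Formula
\eqref{f:key} follows from Proposition \ref{p:count} and Lemma \ref{l:derham}.

The Smith normal form of $\delta^k(\gamma)$ over $\C[[t]]$ has $s_k$ non-zero
entries, which can be taken to be powers $t^{m_1},\dots,t^{m_{s_k}}$.
Multiplication by $t^m$ on $\C[t]/(t^r)$ has rank $\max(r-m,0)$. So for large
$r$ the complex linear map $\delta^k(\rho_r)$ has rank $rs_k-\sum_jm_j$.
Consequently, for large $r$,
$$
\dim H^k(X,\rho_r)=r\,(ln_k-s_k-s_{k-1})+c_k
$$
with $c_k$ independent of $r$. Now \eqref{f:key} and \eqref{f:gen} give
$\dim E_r^k=\beta^k(X,\gamma_{gen})$ for large $r$. Since the dimensions no
longer change, the differentials vanish.
\end{proof}

\begin{rema}\label{r:intrinsic}
The spectral sequence does not depend on $M$ and $\xi$. Indeed, an $r$-chain
gives a class $u\in H^*(X,\rho_r)$, and every class arises in this way. The
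start of the chain is the reduction of $u$ modulo $t$. Since
$$
(d+t\xi)\sum_{i=1}^r(-t)^{i-1}\omega_i=(-1)^{r-1}t^r\xi\omega_r ,
$$
its end is $(-1)^{r-1}$ times the image of $u$ under the connecting
homomorphism of $0\to\rho\xrightarrow{\,t^r\,}\rho_{r+1}\to\rho_r\to0$. Up to
these signs, this is the usual description of the Bockstein spectral sequence
of the cellular complex of $\gamma$ over $\C[[t]]$, which is the form in which
the sequence appears in \cite[\S4]{KP}.
\end{rema}

\section{Formal spaces and K\"ahler manifolds}\label{s:degen}

A graded-commutative differential algebra over $\C$ is \emph{formal} if a chain
of quasi-isomorphisms joins it to its cohomology algebra with zero
differential. The space $X$ is formal if the algebra $A^*(M)$ of complex forms
is. It is \emph{strongly formal} \cite[\S6]{KP} if the algebra
$\bigoplus_\chi A^*(M,\chi)$ is formal, where $\chi$ runs over all
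homomorphisms $G\to\C^*$.

\begin{theo}\label{t:formal}
The spectral sequence degenerates at the second term if $X$ is formal and
$\rho$ is trivial, and also if $X$ is strongly formal and $l=1$.
\end{theo}

\begin{proof}
Let $A$ be a graded-commutative differential algebra and $\xi\in A^1$ a
cocycle. By \eqref{f:Z}, the subspaces $Z_r\subset H^*(A)$ have two invariance
properties. First, they depend only on the class of $\xi$: for $f\in A^0$,
multiplication by $e^{tf}$ is an isomorphism from $(A_r,\,d+t\xi+t\,df)$ to
$(A_r,\,d+t\xi)$, equal to the identity modulo $t$. Second, they are preserved
by a quasi-isomorphism $A\to A'$, since the maps $A_r\to A'_r$ are
quasi-isomorphisms by \eqref{f:ses}, the five lemma and induction.

If $d=0$, then $(x,0,\dots,0)$ is a chain whenever $\xi x=0$, so $Z_r=Z_2$ for
$r\ge 2$. Hence the same equality holds in every formal algebra. It passes to
direct sums, and to the summands of a decomposition preserved by $d$ and $\xi$.
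In the first case of the theorem $N^*=A^*(M)^l$, and in the second $N^*$ is a
summand of $\bigoplus_\chi A^*(M,\chi)$.
\end{proof}

Let now $X=M$ be a compact K\"ahler manifold, and let $\Lambda$ be the adjoint
of the multiplication by the K\"ahler form. We quote the existence of harmonic
metrics, together with their K\"ahler identities.

\begin{theo}[K.~Corlette \cite{C}; C.~Simpson {\cite[\S\S1--2]{S}}]
\label{t:harm}
If $\rho$ is semi-simple, there are a Hermitian metric on the associated flat
bundle and an operator $d^c$ of degree $1$ on $A^*(M,\rho)$ such that
\begin{gather*}
(d^c)^2=0,\qquad dd^c+d^cd=0,\qquad
d^*=i[\Lambda,d^c],\qquad (d^c)^*=-i[\Lambda,d],\\
d^c(\varphi\omega)=(\bar\partial\varphi-\partial\varphi)\,\omega
+(-1)^{\deg\varphi}\varphi\,d^c\omega
\quad\text{for scalar forms }\varphi .
\end{gather*}
\end{theo}

In the notation of \cite{S} we have $d=D'+D''$ and $d^c=D''-D'$. Substituting
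the formulas for the adjoints, one finds that $d$ and $d^c$ have the same
Laplacian
$$
\Delta=i\,(d\Lambda d^c-d^c\Lambda d-dd^c\Lambda-\Lambda dd^c).
$$
So harmonic forms are killed by $d$ and $d^c$ and are orthogonal to their
images, and the Green operator $\mathcal G$ of $\Delta$ commutes with $d$ and
$d^c$.

\begin{theo}\label{t:kaehler}
If $X$ is a compact K\"ahler manifold and $\rho$ is semi-simple, the spectral
sequence degenerates at the second term.
\end{theo}

\begin{proof}
Suppose that $y\in A^*(M,\rho)$ is killed by $d$ and $d^c$ and is orthogonal to
the harmonic forms. Then $\mathcal Gy$ is killed by $d$ and $d^c$ too, and
\begin{equation}\label{f:solve}
y=\Delta\mathcal Gy=dd^*\mathcal Gy=d\,(-i\,d^c\Lambda\mathcal Gy)
\in d(\im d^c).
\end{equation}

Take $\xi$ harmonic. Then $\partial\xi=\bar\partial\xi=0$, so $\xi$
anticommutes with $d^c$. Let $\omega_1$ be the harmonic representative of a
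class in $Z_2$. The form $\xi\omega_1$ is $d$-exact and $d^c$-closed. By
\eqref{f:solve} we have $\xi\omega_1=d\omega_2$ with $\omega_2\in\im d^c$.

If an $r$-chain has $\omega_r\in\im d^c$, then $\xi\omega_r$ is $d$-closed and
lies in $\im d^c$. So \eqref{f:solve} applies again and prolongs the chain by
some $\omega_{r+1}\in\im d^c$. Thus $[\omega_1]\in Z_r$ for every $r$.
\end{proof}

Together with Theorem \ref{t:main}, these results prove \eqref{f:degen} in all
three cases.

\section{Novikov Betti numbers and jump loci}\label{s:nov}

In this section $\rho$ may take values in $\GL(l,R)$ for any integral domain
$R$. Let $\pi:G\to\Z^n$ be the projection onto $H_1(X,\Z)$ modulo torsion. We
write elements of group rings as $\sum c_uz^u$, and define
$$
\langle\rho\rangle:G\to\GL(l,R[\Z^n]),\qquad g\mapsto z^{\pi(g)}\rho(g).
$$
A class $\alpha\in H^1(X,\C)$ is a homomorphism $\Z^n\to\C$. Its image $\Gamma$
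is a free abelian group, so $R[\Gamma]$ is an integral domain. Let
$\alpha_*:R[\Z^n]\to R[\Gamma]$ be the induced homomorphism, and put
$$
b^k(\alpha)=\beta^k(X,\alpha_*\langle\rho\rangle).
$$

For real $\alpha$, the \emph{Novikov ring} $\widehat L_\alpha$ consists of the
series $\sum_{\lambda\in\Gamma}c_\lambda z^\lambda$, $c_\lambda\in R$, having
finitely many non-zero terms in each half-line $\lambda\ge a$. It is an
integral domain containing $R[\Gamma]$. The \emph{twisted Novikov Betti number}
$\widehat b^k_\rho(X,\alpha)$ is the $k$-th Betti number of
$\alpha_*\langle\rho\rangle$ regarded as a representation over
$\widehat L_\alpha$. In \cite{KP} these numbers are also defined by homology,
using the antihomomorphism $g\mapsto\rho(g)^{T}$. This replaces all the
matrices $\delta^k$ by their transposes, so it changes none of the Betti
numbers considered here.

\begin{theo}\label{t:nov}
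If $\alpha$ is real, then $\widehat b^k_\rho(X,\alpha)=b^k(\alpha)$. If $R=\C$,
then $\beta^k(X,\gamma_{gen})=b^k(\alpha)$. In particular, when both conditions
hold,
$$
\widehat b^k_\rho(X,\alpha)=\beta^k(X,\gamma_{gen}).
$$
\end{theo}

\begin{proof}
By \eqref{f:betti}, an embedding of integral domains preserves Betti numbers.
For the first assertion use $R[\Gamma]\subset\widehat L_\alpha$. For the second
use the homomorphism $\C[\Gamma]\to\mathcal O$, $z^\lambda\mapsto e^{t\lambda}$.
It is injective because exponentials with distinct exponents are linearly
independent, and it takes $\alpha_*\langle\rho\rangle$ to $\gamma$. It remains
to apply \eqref{f:gen}.
\end{proof}

A ring homomorphism cannot raise the rank of a matrix. Hence
$b^k(\alpha)\ge\beta^k(X,\langle\rho\rangle)$, with equality when $\alpha$ is
injective on $\Z^n$.

\begin{theo}\label{t:jump}
For any $k\ge0$ and $q>0$ there are finitely many proper direct summands $G_i$
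of $\Hom(\Z^n,\Z)$ such that
$$
\big\{\alpha\in H^1(X,\C)\ \big|\
b^k(\alpha)\ge\beta^k(X,\langle\rho\rangle)+q\big\}
=\bigcup_iG_i\otimes\C .
$$
The real classes in this set form $\bigcup_iG_i\otimes\R$.
\end{theo}

\begin{proof}
Consider the minors of all sizes of $\delta^k(\langle\rho\rangle)$ and
$\delta^{k-1}(\langle\rho\rangle)$. Let $S\subset\Z^n$ be the finite set of
differences $u-v$ of distinct exponents occurring in the same minor. Let
$G_\alpha\subset\Hom(\Z^n,\Z)$ be the annihilator of $S\cap\Ker\alpha$. It is a
direct summand, $\alpha\in G_\alpha\otimes\C$, and only finitely many subgroups
arise in this way.

A minor $\sum c_uz^u$ is killed by $\alpha_*$ exactly when its coefficients add
up to zero over each level set of $\alpha$ in its support. Any
$\alpha'\in G_\alpha\otimes\C$ is constant on these level sets, so $\alpha'_*$
kills this minor as well. By \eqref{f:betti} we get
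$b^k(\alpha')\ge b^k(\alpha)$. Therefore the set in question is the union of
the spaces $G_\alpha\otimes\C$ over its points $\alpha$.

If $S\cap\Ker\alpha$ is empty, then $\alpha_*$ kills no non-zero minor, and
$b^k(\alpha)=\beta^k(X,\langle\rho\rangle)$. So each $G_\alpha$ occurring in
the union is proper. The last assertion is clear.
\end{proof}

Combining Theorems \ref{t:nov} and \ref{t:jump} with \eqref{f:degen}, we obtain
the following.

\begin{coro}
Under the hypotheses of Theorem \ref{t:formal} or Theorem \ref{t:kaehler}, the
degree $k$ part of $\Ker L_\alpha/\im L_\alpha$ has dimension $b^k(\alpha)$,
which is the twisted Novikov Betti number when $\alpha$ is real. Its jump loci
are the finite unions of rational subspaces given by Theorem \ref{t:jump}.
\qed
\end{coro}

\end{document}
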